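\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\G}{\mathsf G_2'}
\newcommand{\Ein}{\mathsf{Ein}}
\newcommand{\Pho}{\mathsf{Pho}^{\times}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathrm T}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
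\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title{Geometric Structures from Cyclic $\G$-Higgs Bundles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davalo and Evans attached closed 5-manifolds, locally modeled on the flag manifolds $\Ein^{2,3}$ and $\Pho$ of $\G$, to two families of cyclic Higgs bundles on a closed surface. We give a short proof of their existence theorems. Modulo a compact torus, the fiber of each 5-manifold is a single explicit curve, and transversality along this curve follows from the inequality of arithmetic and geometric means. For $\Pho$, the argument covers all polystable $\alpha$-bundles, not only Hodge bundles. A count of zeros then shows that for Hitchin representations both developing maps are diffeomorphisms onto the domains of discontinuity. We also correct the identification of the fiber in the $\Ein^{2,3}$ case.
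\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus at least two and $\Sigma$ is a Riemann surface structure on $S$, with canonical bundle $\K$. Fuchsian representations of $\pi_1S$ are holonomies of hyperbolic structures. Their higher rank analogues, the Hitchin representations \cite{Hit92}, act cocompactly on domains in flag manifolds \cite{GW12,KLP18}, and so are holonomies of geometric structures on manifolds of larger dimension. Higgs bundles sometimes produce such structures explicitly, and for many more representations. Davalo and Evans \cite{DE25} achieved this for the split real group $\G$ and its two 5-dimensional flag manifolds $\F_\beta=\Ein^{2,3}$ and $\F_\alpha=\Pho$. Our purpose is to reprove their theorems with much less work.

\subsection{Main Results}

Take holomorphic line bundles $\cL_1,\cL_2$ on $\Sigma$, and put $\cL_0=\mathcal O$, $\cL_3=\cL_1\cL_2$, $\cL_{-j}=\cL_j^{-1}$. A \emph{cyclic $\G$-Higgs bundle} is $\cE=\bigoplus_{j=-3}^3\cL_j$ with a Higgs field $\Phi$ whose $\K$-valued components are
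\begin{equation}\label{eq:Higgs}
\cL_3\xrightarrow{\beta}\cL_2\xrightarrow{\alpha}\cL_1\xrightarrow{-i\sqrt2\beta}\cL_0\xrightarrow{-i\sqrt2\beta}\cL_{-1}\xrightarrow{\alpha}\cL_{-2}\xrightarrow{\beta}\cL_{-3},
\qquad \cL_{-2}\xrightarrow{\delta}\cL_3,\quad \cL_{-3}\xrightarrow{\delta}\cL_2 .
\end{equation}
For $\sigma\in\{\alpha,\beta\}$, it is a \emph{$\sigma$-bundle} if the section $\sigma$ has no zeros. A geometric structure on a fiber bundle $M\to S$ has \emph{descended holonomy} $\rho$ if its holonomy is the composition of $\pi_1M\to\pi_1S$ with $\rho$.

\begin{mainthm}[Geometric Structures for $\beta$- and $\alpha$-Bundles]\label{thm:A}
Let $\rho:\pi_1S\to\G$ correspond to a polystable $\sigma$-bundle. If $\sigma=\beta$, assume that $\delta$ vanishes somewhere, possibly identically. Then the Higgs bundle canonically determines a closed $(\G,\F_\sigma)$-manifold $M_\sigma\to S$ with fiber $\RP^2\times\Sph^1$ and descended holonomy $\rho$.
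\end{mainthm}

The manifolds and developing maps are those of \cite[Theorems A and D]{DE25}. For $\sigma=\alpha$, it is assumed there that $\beta=0$ or $\delta=0$.

\begin{remark}[The Fiber for $\beta$-Bundles]\label{rem:fiber}
In \cite{DE25} the fiber of $M_\beta$ is stated to be $\Ein^{2,1}=(\Sph^2\times\Sph^1)/\pm1$. This needs correcting. The parametrization by $(u,v)\in\Sph^2\times\Sph^1$ given there identifies $(u,v)$ with $(-u,v)$, not with $(-u,-v)$. So the fiber is $\RP^2\times\Sph^1$, of which $\Ein^{2,1}$ is a double cover. When $\deg\cL_3$ is even, $M_\beta$ has a double cover with fiber $\Ein^{2,1}$ (Remark \ref{rem:cover}). For odd degree we assert nothing about $\Ein^{2,1}$-bundles.
\end{remark}

If neither $\alpha$ nor $\beta$ has zeros, then $\rho$ is Hitchin and $\delta\in H^0(\K^6)$ vanishes somewhere, so both cases of Theorem \ref{thm:A} apply. Let $\Omega_\rho\subset\F_\sigma$ be the Tits metric thickening domain of \cite{GW12,KLP18}.

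\begin{mainthm}[Hitchin Representations]\label{thm:B}
If neither $\alpha$ nor $\beta$ has zeros, then for either $\sigma$ the developing map is a diffeomorphism from the $\pi_1S$-cover of $M_\sigma$ onto $\Omega_\rho$. In particular, $\rho(\pi_1S)\backslash\Omega_\rho$ is an $(\RP^2\times\Sph^1)$-bundle over $S$.
\end{mainthm}

This contains \cite[Theorems B, C and E]{DE25}. For $\Pho$, the developing map is shown there to be a finite covering of $\Omega_\rho$ when $\delta=0$. Theorem \ref{thm:B} also confirms Remark \ref{rem:fiber}: it gives $\pi_1\Omega_\rho=\Z_2\times\Z$, whereas $\pi_1\Ein^{2,1}=\Z$.

\subsection{Techniques and Related Work}

\subsubsection{What is borrowed}
The construction is due to Davalo and Evans. It uses the bases of pencils of \cite{Dav25} and has precedents in \cite{Bar10,CTT19,BD25}. From \cite{DE25} we also take the plan of proving transversality as a positivity statement, with a maximum principle controlling the error terms, and the deformation argument in Step 2 of Section \ref{sec:Hitchin}. Studying a flat flag through the zeros of an associated section, as we do in Step 3, is in the spirit of Filip \cite{Fil21}.

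\subsubsection{What is simpler}
We work in one fixed coordinate system $\R\oplus\C^3$. There the fibers are found by solving at most three linear equations, which replaces the Stiefel models and auxiliary vector bundles of \cite{DE25}. One formula, the derivative of an orthogonal projection, handles both flag manifolds. No auxiliary metric, parallelism of the pencil or moving Gram--Schmidt basis is needed. The gain is largest for $\Pho$, where the proof in \cite{DE25} ends with six polynomials of degree up to 16, whose positivity is left to Sturm's algorithm. Ours ends with the identity \eqref{eq:key} and two short estimates. Beyond the definitions and the maximum principle, Theorem \ref{thm:A} uses only the existence of the diagonal harmonic metric.

\subsubsection{Later work}
Bronstein, Davalo and Li \cite{BDL26} use nested cones in projective space to prove the Anosov property on minimal Slodowy slices, which include the $\alpha$-bundles. A sequel to \cite{DE25} on Anosov properties and images of developing maps is announced in \cite{DE25,BDL26}. We have not seen it, and it may overlap with our extensions for $\Pho$. Neither work is used here.

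\subsection{Organization}
Section \ref{sec:prelim} fixes coordinates. Section \ref{sec:Higgs} reduces Theorem \ref{thm:A} to linear algebra, which is carried out for $\Ein^{2,3}$ in Section \ref{sec:Ein} and for $\Pho$ in Section \ref{sec:Pho}. Section \ref{sec:Hitchin} proves Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

We describe $\G$ in coordinates adapted to \eqref{eq:Higgs}, and then define the model fibers.

\subsection{The Group $\G$}
Write vectors of $V=\R\oplus\C^3$ as $x=(x_0,x_1,x_2,x_3)$, and set
\[
\ip xy=\re\sum_{j=0}^3x_j\bar y_j,\qquad q(x)=x_0^2-|x_1|^2+|x_2|^2-|x_3|^2 .
\]
Norms and orthogonality refer to the Euclidean product $\ip\cdot\cdot$, while \emph{null} and \emph{isotropic} refer to $q$. Up to a constant factor, the cross product of the imaginary split octonions is
\begin{equation}\label{eq:cross}
\begin{aligned}
(x\times y)_0&=\im(x_3\bar y_3+x_2\bar y_2-x_1\bar y_1),\\
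i(x\times y)_1&=x_0y_1-x_1y_0+x_3\bar y_2-\bar x_2y_3,\\
i(x\times y)_2&=x_0y_2-x_2y_0+x_3\bar y_1-\bar x_1y_3,\\
i(x\times y)_3&=x_3y_0-x_0y_3+x_1y_2-x_2y_1.
\end{aligned}
\end{equation}
(In the basis $(e_j)$ of \cite{Bar10,DE25}, the vector $x$ is $\sqrt2x_0e_0+\sum_{j=1}^3(ix_je_j-i\bar x_je_{-j})$.) The group $\G$ is the automorphism group of $\times$, and it preserves $q$. The flag manifold $\F_\beta=\Ein^{2,3}$ consists of the null lines. The flag manifold $\F_\alpha=\Pho$ consists of the \emph{annihilator photons}, that is, the isotropic planes on which $\times$ vanishes. Both are closed homogeneous 5-manifolds.

Let $U=\{x_1=x_3=0\}$. A null vector satisfies $|x|^2=2(x_0^2+|x_2|^2)$. So on an isotropic subspace, the projection to $U$ is injective and divides inner products by 2.

For $a,b,d\in\C$, define a symmetric endomorphism $A=A(a,b,d)$ of $V$ by
\begin{equation}\label{eq:A}
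Ax=\big(2\re(bx_1),\ \ ax_2+2\bar bx_0,\ \ \bar ax_1+bx_3-d\bar x_3,\ \ \bar bx_2-d\bar x_2\big).
\end{equation}
This is $\Phi+\Phi^*$ in our coordinates when $(\alpha,\beta,\delta)=(a,b,d)$, and it lies in $\mathfrak g_2'$. Its quadratic form is
\begin{equation}\label{eq:quad}
\ip{Ax}x=2\re\big(a\,x_2\bar x_1+b\,(x_3\bar x_2+2x_0x_1)-d\,\bar x_2\bar x_3\big).
\end{equation}
The torus $T=\Sph^1\times\Sph^1<\G$ acts isometrically by $x\mapsto(x_0,t_1x_1,t_2x_2,t_1t_2x_3)$. Conjugating $A(a,b,d)$ by an element of $T$ changes only the arguments of $a,b,d$.

\subsection{Bases of Pencils}
Consider the real planes, or \emph{pencils}, $\cP_\alpha=\{A(a,0,0)\}$ and $\cP_\beta=\{A(0,b,0)\}$. Once $\sigma$ is fixed, $A_0$ denotes the component of $A=A(a,b,d)$ in $\cP_\sigma$. Let $\pi_\omega$ be the orthogonal projection onto a subspace $\omega$. The \emph{base} of $\cP_\sigma$ is the compact $T$-invariant set
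\[
\B_\sigma=\{\omega\in\F_\sigma\mid \tr(X\pi_\omega)=0\text{ for all }X\in\cP_\sigma\}.
\]
If $Y$ is symmetric, the derivative of $\pi_{e^{tY}\omega}$ at $t=0$ is $(1-\pi_\omega)Y\pi_\omega+\pi_\omega Y(1-\pi_\omega)$. Hence, for $X$ and $Y$ symmetric,
\begin{equation}\label{eq:H}
H_\omega(X,Y):=\frac{d}{dt}\Big|_{t=0}\tr(X\pi_{e^{tY}\omega})=\sum_e\ip{Xe}{Ye}-\frac12\sum_{e,e'}\ip{Xe}{e'}\ip{Ye}{e'},
\end{equation}
where $e,e'$ run over an orthogonal basis of $\omega$ with $|e|^2=2$.

\section{Cyclic $\G$-Higgs Bundles}\label{sec:Higgs}

This section bounds the Higgs field, defines $M_\sigma$, and isolates the inequality to be proved.

\subsection{Hitchin's Equations}
We use the non-abelian Hodge correspondence \cite{Hit87,Sim88} in its standard form for cyclic bundles \cite{Bar10,CT24}. If \eqref{eq:Higgs} is polystable, then $\cL_1,\cL_2$ carry Hermitian metrics $h_1,h_2$, unique up to automorphisms of the Higgs bundle, such that
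\[
\nabla=\nabla^h+\Psi,\qquad \Psi=\Phi+\Phi^*,
\]
is flat. Here $h$ is the induced diagonal metric on $\cE$ and $\nabla^h$ is its Chern connection. The representation $\rho$ is the holonomy of $\nabla$.

In a local coordinate $z$, write $\Delta=\partial_z\partial_{\bar z}$, and let $|\alpha|,|\beta|,|\delta|$ be the $h$-norms of the values on $\partial_z$. Ratios of these norms do not depend on $z$. In holomorphic frames, flatness reads $\Delta\log h_1=|\alpha|^2-2|\beta|^2$ and $\Delta\log h_2=|\beta|^2+|\delta|^2-|\alpha|^2$. Since $\alpha,\beta,\delta$ are holomorphic sections of $\cL_1\cL_2^{-1}\K$, $\cL_1^{-1}\K$, $\cL_1\cL_2^2\K$, away from their zeros we get
\begin{equation}\label{eq:Hitchin}
\begin{gathered}
\Delta\log|\alpha|^2=2|\alpha|^2-3|\beta|^2-|\delta|^2,\\
\Delta\log|\beta|^2=2|\beta|^2-|\alpha|^2,\qquad
\Delta\log|\delta|^2=2|\delta|^2-|\alpha|^2 .
\end{gathered}
\end{equation}

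\begin{definition}
Call $A(a,b,d)$ \textbf{$\beta$-admissible} if $|a|\le\sqrt2|b|$ and $|d|<|b|$. Call it \textbf{$\alpha$-admissible} if $a\neq0$, $|b|\le\frac45|a|$ and $|d|\le|a|$.
\end{definition}

\begin{lemma}[Maximum Principle]\label{lem:max}
Under the hypotheses of Theorem \ref{thm:A}, for every nonzero $v\in\T S$ the endomorphism $\Psi(v)=A(\alpha(v),\beta(v),\delta(v))$, written in unitary frames of $\cL_1,\cL_2$, is $\sigma$-admissible.
\end{lemma}

\begin{proof}
Each ratio below either vanishes identically or has a positive maximum on $S$, where the Laplacian of its logarithm is nonpositive. For an $\alpha$-bundle,
\[
\Delta\log\frac{|\beta|^2}{|\alpha|^2}=5|\beta|^2+|\delta|^2-3|\alpha|^2,\qquad
\Delta\log\frac{|\delta|^2}{|\alpha|^2}=3\big(|\delta|^2+|\beta|^2-|\alpha|^2\big).
\]
Thus $|\beta|^2\le\frac35|\alpha|^2\le\frac{16}{25}|\alpha|^2$ and $|\delta|\le|\alpha|$. For a $\beta$-bundle,
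\[
\Delta\log\frac{|\delta|^2}{|\beta|^2}=2\big(|\delta|^2-|\beta|^2\big),\qquad
\Delta\log\frac{|\alpha|^2}{|\beta|^2}=3|\alpha|^2-5|\beta|^2-|\delta|^2 .
\]
The first equation gives $|\delta|\le|\beta|$, and the second then gives $|\alpha|^2\le2|\beta|^2$. If $|\delta|=|\beta|$ at one point, the strong maximum principle for the first equation gives $|\delta|\equiv|\beta|$. This is impossible because $\delta$ has a zero.
\end{proof}

\subsection{The Developing Map}
Unitary frames of $\cL_1,\cL_2$ form a principal $T$-bundle $\mathrm{Fr}\to S$. The real locus of $\cE$ is $E=\mathrm{Fr}\times_TV$, on which $\nabla$ is a flat $\G$-connection. Put
\[
M_\sigma=\mathrm{Fr}\times_T\B_\sigma ,
\]
a set of lines or planes in the fibers of $E$. Let $\overline M_\sigma$ be its pullback to the universal cover $\tilde S$. Parallel transport by $\nabla$ to a fixed fiber gives a $\rho$-equivariant map $\dev:\overline M_\sigma\to\F_\sigma$.

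\begin{lemma}[Positivity Criterion]\label{lem:criterion}
Suppose that
\begin{equation}\label{eq:pos}
H_\omega(A_0,A)>0\quad\text{for all $\omega\in\B_\sigma$ and all $\sigma$-admissible $A$.}\tag{$*$}
\end{equation}
Then $\B_\sigma$ is a closed 3-manifold. Under the hypotheses of Theorem \ref{thm:A}, $\dev$ is a local diffeomorphism, so $M_\sigma$ is a closed $(\G,\F_\sigma)$-manifold with descended holonomy $\rho$.
\end{lemma}

\begin{proof}
The base is the zero set of the map $\F_\sigma\to\cP_\sigma^*$, $\omega\mapsto\tr(\,\cdot\,\pi_\omega)$. The differential of this map sends the tangent vector $A\cdot\omega$ to $H_\omega(\cdot,A)$. Nonzero elements of $\cP_\sigma$ are admissible, so $H_\omega$ is positive definite on $\cP_\sigma$ for $\omega\in\B_\sigma$, and $0$ is a regular value. Moreover, \eqref{eq:pos} shows that $A\cdot\omega\notin\T_\omega\B_\sigma$ for admissible $A$.

Near $p\in\tilde S$, trivialize $\mathrm{Fr}$ so that the connection form of $\nabla^h$ vanishes at $p$, and take the fixed fiber to be the one at $p$. The differential of $\dev$ at $(p,\omega)$ is then
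\[
\T_p\tilde S\oplus\T_\omega\B_\sigma\to\T_\omega\F_\sigma,\qquad (v,\dot\omega)\mapsto\Psi(v)\cdot\omega+\dot\omega .
\]
By Lemma \ref{lem:max} it is injective, and both spaces have dimension 5.
\end{proof}

It remains to identify $\B_\sigma$ and prove \eqref{eq:pos}. Admissibility is invariant under $T$ and under scaling. So it suffices to test one $\omega$ in each $T$-orbit, with $|b|=1$ if $\sigma=\beta$ and $|a|=1$ if $\sigma=\alpha$. Below, $s$ and $c$ denote real numbers with $s^2+c^2=1$.

\section{$(\G,\Ein^{2,3})$-Geometric Structures}\label{sec:Ein}

Here we prove Theorem \ref{thm:A} for $\sigma=\beta$.

\begin{proposition}[The $\beta$-Base]\label{prop:beta}
The base $\B_\beta$ is diffeomorphic to $\RP^2\times\Sph^1$ and satisfies \eqref{eq:pos}.
\end{proposition}

\begin{proof}
Span a null line by $x$ with $x_0^2+|x_2|^2=|x_1|^2+|x_3|^2=1$. By \eqref{eq:quad}, the line lies in $\B_\beta$ exactly when $x_3\bar x_2+2x_0x_1=0$, that is, when
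\[
x=(x_0,\,-\lambda\bar x_2,\,x_2,\,2\lambda x_0),\qquad \lambda\in\C,\quad |\lambda|^{-2}=|x_2|^2+4x_0^2 .
\]
Replacing $x$ by $-x$ does not change $\lambda$. So $[x]\mapsto([x_0:x_2],\lambda/|\lambda|)$ is a diffeomorphism onto $\mathbb P(U)\times\Sph^1$.

Acting by $T$, we may assume $x=(s,-\lambda c,c,2\lambda s)$ with $\lambda>0$ and $\lambda^{-2}=c^2+4s^2$. Let $|b|=1$. Since $\ip{A_0x}x=0$, formulas \eqref{eq:A} and \eqref{eq:H} give
\[
H_\omega(A_0,A)=\ip{A_0x}{Ax}=4\re(bx_1)^2+4s^2+\big(1-\re(b\bar d)\big)(c^2+x_3^2)+2sc(1-\lambda^2)\re(ab).
\]
We have $1-\lambda^2=3s^2\lambda^2$ and $4|sc|\le c^2+4s^2=\lambda^{-2}$. So the last term is at most $\frac32|a|s^2\le3s^2$ in absolute value, and
\[
H_\omega(A_0,A)\ge s^2+(1-|d|)c^2>0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:cover}
The torus multiplies $\lambda$ by $t_1t_2$, so $M_\beta=\mathbb P(\R\oplus\cL_2)\times_S\Sph(\cL_3)$. If $\deg\cL_3$ is even, write $\cL_3=\mathcal N^2$. Then $\pm(u,w)\mapsto([u],w^2)$ is a double covering $\big(\Sph(\R\oplus\cL_2)\times_S\Sph(\mathcal N)\big)/\pm1\to M_\beta$. Its source is an $\Ein^{2,1}$-bundle over $S$, and it inherits a geometric structure with descended holonomy $\rho$.
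\end{remark}

\section{$(\G,\Pho)$-Geometric Structures}\label{sec:Pho}

We now take $\sigma=\alpha$. We find a normal form for the base, and deduce from it first \eqref{eq:pos} and then the topology. Let $T_1<T$ be the circle $t_2=1$, which fixes $U$ pointwise.

\begin{lemma}[Normal Form]\label{lem:normal}
The base $\B_\alpha$ is the union of the $T$-orbits of the planes spanned by
\begin{equation}\label{eq:normal}
x=(s,\ \lambda s,\ c,\ -2\lambda c),\qquad y=i\big(0,\ -\lambda sc,\ 1,\ \lambda(1+c^2)\big),\qquad\lambda=(1+3c^2)^{-1/2}.
\end{equation}
The elements of $\B_\alpha$ projecting onto a given plane of $U$ form exactly one $T_1$-orbit.
\end{lemma}

\begin{proof}
Every plane of $U$ contains a unit vector with $x_0=0$. After acting by $T$, the plane therefore has an orthonormal basis $(s,0,c,0)$, $(0,0,i,0)$. An annihilator photon above it is spanned by vectors $x=(s,x_1,c,x_3)$ and $y=i(0,\eta_1,1,\eta_3)$. Components 3 and 1 of $x\times y=0$ say that
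\[
x_1=c\eta_1+s\eta_3,\qquad x_3=s\eta_1-c\eta_3 .
\]
By \eqref{eq:quad}, the photon lies in $\B_\alpha$ exactly when $x_2\bar x_1+y_2\bar y_1=0$, that is, when $(1+c^2)\eta_1+sc\,\eta_3=0$. The solutions of these three equations are the vectors \eqref{eq:normal} with $\lambda\in\C$. The condition $q(y)=0$ gives $|\lambda|^{-2}=1+3c^2$, and $T_1$ rotates $\lambda$.

Conversely, the vectors \eqref{eq:normal} are $q$-orthogonal, since one is real and the other imaginary. The numbers $q(x)$, $q(y)$, $(x\times y)_0$ and $(x\times y)_2$ are all multiples of $1-\lambda^2(1+3c^2)=0$. So $x$ and $y$ span an annihilator photon.
\end{proof}

\begin{proposition}[The $\alpha$-Base]\label{prop:alpha}
The base $\B_\alpha$ satisfies \eqref{eq:pos} and is diffeomorphic to $\RP^2\times\Sph^1$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Evaluate.} Let $\omega$ be spanned by \eqref{eq:normal}, let $|a|=1$, and put $k=c^2$. Write $a=a_1+ia_2$, and likewise for $b$ and $d$. By \eqref{eq:A},
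\begin{align*}
A_0x&=(0,\,ac,\,\bar a\lambda s,\,0), & (Ax)_1&=ac+2\bar bs, & (Ax)_2&=\lambda\big(\bar as-2c(b-d)\big),\\
A_0y&=i(0,\,a,\,-\bar a\lambda sc,\,0), & (Ay)_1&=ia, & (Ay)_2&=i\lambda\big((1+k)(b+d)-\bar asc\big),
\end{align*}
and $(Ax)_3=(\bar b-d)c$. Together with \eqref{eq:quad}, this gives
\begin{align*}
\ip{A_0x}{Ax}+\ip{A_0y}{Ay}&=\lambda^2\big[2(1+k)^2+sc(5k-1)\re(ab)+s^3c\re(ad)\big],\\
\ip{Ax}x-\ip{Ay}y&=2\lambda\big[2sc\,a_1+(1-5k)b_1-s^2d_1\big],\\
\ip{Ax}y&=-\lambda\big[s(1+k)a_2+c(1+3k)b_2-s^2c\,d_2\big].
\end{align*}
Also $\ip{A_0x}x=-\ip{A_0y}y=2\lambda sc\,a_1$ and $\ip{A_0x}y=-\lambda s(1+k)a_2$. So by \eqref{eq:H}, $H_\omega(A_0,A)$ is the first line, minus $\lambda sc\,a_1$ times the second, plus $\lambda s(1+k)a_2$ times the third. Using $a_1^2+a_2^2=1$, we find
\begin{equation}\label{eq:key}
\begin{aligned}
\lambda^{-2}H_\omega(A_0,A)={}&(1+k)^3+(1-k)^3a_1^2\\
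&+3sc\big[(5k-1)a_1b_1-k(3+k)a_2b_2\big]+s^3c\big[3a_1d_1+ka_2d_2\big].
\end{aligned}
\end{equation}

\textbf{Step 2: Estimate.} Let $m=\max\{1-5k,\ k(3+k)\}$. As $k(3+k)-(5k-1)=(1-k)^2$, we have $|5k-1|\le m$. By Cauchy--Schwarz and admissibility, the two brackets in \eqref{eq:key} are at most $\frac45m$ and $3$ in absolute value. It is therefore enough to show that
\[
R:=3|sc|\big(\tfrac45m+1-k\big)<(1+k)^3 .
\]
If $m=k(3+k)$, then $k>0$, and $3|sc|\le s^2+\frac94c^2$ gives
\[
R\le\big(1+\tfrac54k\big)\big(1+\tfrac75k+\tfrac45k^2\big)=1+\tfrac{53}{20}k+\tfrac{51}{20}k^2+k^3<(1+k)^3 .
\]
If $m=1-5k$, then $3|sc|\le\frac12(s^2+9c^2)$ gives
\[
R\le\tfrac1{10}(1+8k)(9-25k)=1+3k-\tfrac1{10}(1-17k+200k^2)<1+3k,
\]
because $17^2<4\cdot200$. This proves \eqref{eq:pos}.

\textbf{Step 3: Topology.} By Lemma \ref{lem:criterion}, $\B_\alpha$ is a closed 3-manifold. Let $\kappa(\omega)=x_2x_3+y_2y_3$, where $x,y$ is an orthogonal basis of $\omega$ with $|x|^2=|y|^2=2$. Being a trace, $\kappa$ is independent of the basis and smooth. It equals $-1/\lambda$ on \eqref{eq:normal}, and $T$ multiplies it by $t_1t_2^2$. So $\kappa/|\kappa|:\B_\alpha\to\Sph^1$ is well defined and $T_1$-equivariant. Hence $\B_\alpha\cong N\times\Sph^1$, where $N$ is the closed surface on which $\kappa/|\kappa|=1$. By Lemma \ref{lem:normal}, the projection $N\to\Gr_2(U)$ is a continuous bijection. Thus the surface $N$ is homeomorphic, and so diffeomorphic, to $\RP^2$.
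\end{proof}

Lemma \ref{lem:criterion} and Propositions \ref{prop:beta} and \ref{prop:alpha} prove Theorem \ref{thm:A}.

\section{The $\G$-Hitchin Case}\label{sec:Hitchin}

In this section neither $\alpha$ nor $\beta$ has zeros. We recall the domain $\Omega_\rho$, and then prove Theorem \ref{thm:B} by counting preimages. Put $n=1$ if $\sigma=\beta$ and $n=2$ if $\sigma=\alpha$.

\subsection{The Tits Metric Thickening Domain}
Replacing $\delta$ by $\tau\delta$, for $\tau\in[0,1]$, gives stable Higgs bundles with Hitchin holonomies $\rho_\tau$ \cite{Hit92}. Their harmonic metrics depend smoothly on $\tau$. We identify the Hermitian line bundles by rescaling, so that $E$ and $M_\sigma$ are fixed and only $\nabla$ varies.

Give $\Sigma$ its hyperbolic metric, with geodesic flow $\varphi_t$ on $\T^1S$. Hitchin representations are Borel Anosov, with limit maps depending continuously on the representation \cite{Lab06,GW12}. We use this in the following form. The pullback of $E$ to $\T^1S$ splits into lines $\ell_3\oplus\dots\oplus\ell_{-3}$ which are continuous in $(\tau,v)$ and parallel along the flow. At each point, they are the ordered weight spaces of a split maximal torus of $\G$. In forward time, parallel sections of $\ell_j$ decay exponentially relative to those of $\ell_{j-1}$, uniformly in $v$. This last property characterizes the splitting.

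The subspaces $\xi^2=\ell_3+\ell_2$ and $\xi^3=\ell_3+\ell_2+\ell_1$ belong to the limit flag at the forward endpoint of $v$. The $\frac\pi2$-thickening of this flag in $\F_\sigma$ is
\[
K_v=\{\omega\in\Ein^{2,3}\mid\omega\subset\xi^3\}\qquad\text{or}\qquad K_v=\{\omega\in\Pho\mid\omega\cap\xi^2\ne0\}.
\]
Viewed in the fiber at any $p\in\tilde S$, the domain $\Omega_{\rho_\tau}$ is by definition the complement of $\bigcup_{v\in\T^1_p\tilde S}K_v$.

\begin{lemma}[Thickenings]\label{lem:thick}
\textup{(1)} Projection to $U$ is a homeomorphism $K_v\to\Gr_n(U)\cong\RP^2$.

\textup{(2)} Fix $p\in\tilde S$ and $\omega\in\Omega_{\rho_\tau}$, and extend $\omega$ by parallel transport. As $t\to\infty$, the distance from $\omega$ to $K_{-\varphi_tv}$, measured in the fiber at the footpoint of $\varphi_tv$, tends to zero uniformly in $v\in\T^1_p\tilde S$.
\end{lemma}

\begin{proof}
(1) For $n=1$, this holds because $\xi^3$ is an isotropic 3-plane. Let $n=2$. The kernel of $x\times\cdot$ is $\xi^3$ when $x$ spans $\ell_3$, so by transitivity it is an isotropic 3-plane for every nonzero null $x$. Hence, above each plane of $U$ containing the projection of $x$, exactly one annihilator photon contains $x$. The claim follows, since any two planes of $U$ coincide or meet in a line.

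(2) Split $\Lambda^nE=W^+\oplus W^0\oplus W^-$ according to the sign of the sum of the indices. Then $K_v=\{\omega\mid\Lambda^n\omega\subset W^+\}$. For $n=1$ this is the definition. For $n=2$, both sides are invariant under the Borel subgroup fixing the limit flag, so both are unions of Bruhat cells. Of the six coordinate annihilator photons, both contain exactly $\ell_3+\ell_2$, $\ell_3+\ell_1$ and $\ell_2+\ell_{-1}$. Likewise $K_{-v}=\{\omega\mid\Lambda^n\omega\subset W^-\}$.

The parallel form $q$ pairs $\ell_j$ with $\ell_{-j}$. So the flow contracts $W^+$, is bounded on $W^0$, and expands $W^-$. Also, the form induced by $q$ on $W^+\oplus W^0$ is semidefinite with kernel $W^+$. The line $\Lambda^n\omega$ is null and not in $W^+$, so it has a nonzero $W^-$-component at every $v$ in the compact set $\T^1_p\tilde S$. This component dominates uniformly as $t\to\infty$.
\end{proof}

\subsection{Comparison with the Developing Map}

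\begin{proof}[Proof of Theorem \ref{thm:B}]
\textbf{Step 1: For $\tau=0$, the base misses every $K_v$.} When $\delta=0$, the equation for $|\beta|^2/|\alpha|^2$ in Lemma \ref{lem:max}, applied at both extrema, gives $|\beta|^2\equiv\frac35|\alpha|^2$. By \eqref{eq:Hitchin}, $|\beta|^2|dz|^2$ is then a constant multiple of the hyperbolic metric. Up to constants, $\alpha$ and $\beta$ identify $\cL_j$ isometrically with $\K^j$. So the unitary frames in which $\alpha(v),\beta(v)>0$ are $\nabla^h$-parallel along the flow. In these frames, $\Psi(v)$ is a fixed positive multiple of $A=A(\sqrt{10},\sqrt6,0)$. Hence $\ell_3,\dots,\ell_{-3}$ are the eigenlines of $A$, in decreasing order of eigenvalue.

Write $x=\big(\sqrt{10}P(0),\sqrt{15}P(1),\sqrt6P(2),P(3)\big)$, where $P$ is a polynomial of degree at most 6 with $P(-j)=\overline{P(j)}$ for real $j$. By \eqref{eq:A}, $A$ acts as
\[
P(j)\longmapsto(3-j)P(j+1)+(3+j)P(j-1).
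\]
This operator is triangular for the degree, with eigenvalues $6,4,2,\dots$ in degrees $0,1,2,\dots$. So $\xi^3$ consists of the polynomials $P(j)=r+iuj+wj^2$ with $r,u,w\in\R$, and $\xi^2$ is given by $w=0$. On $\xi^3$, the form
\[
\re(x_3\bar x_2+2x_0x_1)=\sqrt6\,(11r^2+23rw+36w^2+6u^2)
\]
is positive definite, so $\B_\beta$ misses $K_v$. On $\xi^2$, the $T$-invariant form $5x_0^2-4|x_1|^2+4|x_3|^2$ equals $-6r^2-24u^2$. For this form, the two vectors \eqref{eq:normal} are orthogonal, and they are positive since $\lambda\le1$. So $\B_\alpha$ misses $K_v$ too.

\textbf{Step 2: The same holds for all $\tau$.} The condition that the base misses every $K_v$ is open in $\tau$, by compactness of $\T^1S$. It is equivalent to $\dev_\tau(\overline M_\sigma)\subset\Omega_{\rho_\tau}$. Suppose it fails at $\tau$, and take a point of the image outside $\Omega_{\rho_\tau}$. By Theorem \ref{thm:A}, a fixed neighborhood of this point lies in the image of $\dev_{\tau'}$ for all $\tau'$ near $\tau$. By continuity of the thickenings, this neighborhood is not contained in $\Omega_{\rho_{\tau'}}$ for $\tau'$ near $\tau$. So failure is also open, and the condition holds on all of $[0,1]$.

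\textbf{Step 3: Each point of $\Omega_\rho$ has one preimage.} For a tangent vector $v$ and a flag $\omega$ over the same point, put
\[
\theta(v,\omega)=\tr\big(\Psi(v)_0\,\pi_\omega\big),\qquad f(v,\omega)=\theta(v,\omega)+i\,\theta(iv,\omega).
\]
For $v\ne0$, we have $f(v,\omega)=0$ exactly when $\omega\in M_\sigma$. By Step 2, $f$ has no zeros on the compact set
\[
Z=\{(\tau,v,\omega)\mid \tau\in[0,1],\ v\in\T^1S,\ \omega\in K_{-v}\}.
\]
By Lemma \ref{lem:thick}(1), $Z\cong[0,1]\times Z_0$, where $Z_0$ is the slice $\tau=0$. In the frames of Step 1, $Z_0\cong\T^1S\times\RP^2$ and $f$ depends only on the second factor, whose fundamental group is finite. So $f$ has a continuous logarithm on $Z_0$, hence on $Z$, hence on a neighborhood of $Z$.

Now take $\tau=1$ and $\omega\in\Omega_\rho$, extended by parallel transport. The zeros of the 1-form $\theta_\omega=\theta(\cdot,\omega)$ on $\tilde S$ correspond to the points of $\dev^{-1}(\omega)$. At a zero, the derivative of $\theta_\omega$ is the bilinear form $(v,v')\mapsto-H_\omega(\Psi(v')_0,\Psi(v))$. By \eqref{eq:pos} it is negative for $v=v'\neq0$, so its determinant is positive. Thus every zero is nondegenerate of index $+1$.

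By Lemma \ref{lem:thick}(2), for all large $t$ the loop $v\mapsto f(\varphi_tv,\omega)$, $v\in\T^1_p\tilde S$, has a continuous logarithm. So along the circle of radius $t$ about $p$, the form $\theta_\omega$ is homotopic to the radial covector field through nowhere vanishing fields. By the Poincar\'e--Hopf theorem, $\theta_\omega$ has exactly one zero inside every such circle, and hence exactly one zero in $\tilde S$. The local diffeomorphism $\dev$ is therefore a bijection onto $\Omega_\rho$.
\end{proof}

\end{document}
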